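\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand*{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Cl}{\mathscr{C}}

\begin{document}

\title{Monotonicity in the range for percolation on\\ oriented trees and high-dimensional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the percolation threshold responds when long bonds are made longer. On the oriented $d$-ary tree, we show that one extra unit of length divides their critical parameter by at least $d$. This factor is optimal, and the result extends to arbitrary trees. We also prove monotonicity in the presence of any number of other ranges. On $\Z^d$ with bonds of lengths $1$ and $k$, we show that the threshold is strictly decreasing in $k$ for $k$ up to a constant multiple of $d$.
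\end{abstract}

\section{Introduction}

For $k\ge2$, let $G_k$ be the graph on $\Z^d$ in which $x$ is adjacent to $x\pm e_i$ and $x\pm ke_i$, and let $p_c(k)$ be its bond percolation threshold. For $d\ge 2$, these thresholds tend to that of $\Z^{2d}$ as $k\to\infty$~\cite{LSS,MT}, and each is strictly above the limit~\cite{MS}. It is conjectured that $p_c(k+1)\le p_c(k)$, see~\cite{LRV,LSV}. Simulations in the plane agree with this~\cite{ALS}, but to our knowledge the inequality has not been proved in any dimension $d\ge2$.\footnote{An early preprint, arXiv:1006.4191, announced monotonicity for site percolation. The later papers~\cite{LRV,LSV}, which share an author with it, present the bond problem as a conjecture.}

De Lima, Rolla and Valesin~\cite{LRV} solved the analogous problem on the oriented $d$-ary tree. There, edges of length $1$ are open with probability $p$, edges of length $k$ with probability $q$, and $q_c(p,k)$ is the critical value of $q$. Their theorem says that $q_c(p,k+1)<q_c(p,k)$ for $p<d^{-1}$. De Lima, Szab\'o and Valesin~\cite{LSV} then found two terms of the expansion of $q_c(p,k)$ for fixed $p$ and large $k$. Couronn\'e, Gallo and Rolla~\cite{CGR} described the critical surface for several ranges by a polynomial equation. For two ranges they gave explicit bounds, which imply monotonicity in the longer range and yield
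\[
\frac{q_c(p,k+1)}{q_c(p,k)}\le\frac1d\cdot\frac{1-p^k}{1-pd^{-k}}.
\]
The right-hand side is below $d^{-1}$ only when $p^{k-1}>d^{-k}$. A related model on random trees is studied in~\cite{MeS}.

In this paper we prove that
\[
q_c(p,k+1)<d^{-1}q_c(p,k)\qquad\text{for all $k$ and all $0<p<d^{-1}$}.
\]
The constant cannot be lowered for any $p$. The inequality holds on every tree, with the branching number in place of $d$, and it has a version in which both lengths increase. We also show that, on trees with branching number at least $2$, monotonicity persists when arbitrary further ranges are present.

We then return to the lattice and prove that
\[
p_c(k+1)<p_c(k)\qquad\text{for }2\le k\le c_0d,
\]
where $c_0>0$ is an absolute constant. In particular, for each $k$ the conjectured inequality holds, strictly, in all sufficiently high dimensions.

In \S\ref{sec:def}, we give the definitions and the precise statements. In \S\ref{sec:ray}, we reduce the problem on trees to a generating function along one ray.

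In \S\ref{sec:two}, we prove the optimal inequality. As in~\cite{LRV}, two clusters are explored together. We show that the most naive joint exploration has no collisions, by a discrete relative of L\'evy's universal chord theorem. The factor $d$ then comes from thinning the longer edges.

In \S\ref{sec:many}, we allow further ranges. Here we compare pivotal probabilities, in the manner of Aizenman and Newman~\cite{AN}.

In \S\ref{sec:lattice}, we treat the lattice. We lift the cluster of $G_k$ to the covering graph $\Z^{2d}$, as in~\cite{BS}, and estimate the part of the upper cluster that the lift misses. This part is created by cycles of $G_k$ whose lifts do not close up. We bound its size from above, following an idea used for tori in~\cite{HH07}, and from below by a second moment argument.

We do not settle the whole lattice conjecture. Our two bounds differ by a factor of order $k$, while lengthening the edges gains a factor of order $d$. Low dimensions, and ranges $k>c_0d$, remain open.

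\section{Definitions and results}\label{sec:def}

Let $\T$ be an infinite, locally finite tree with root $o$, and let $|v|$ be the generation of $v$. Its branching number~\cite{L90} is
\[
b=\sup\Big\{s\ge1:\ \inf_\Pi\sum_{v\in\Pi}s^{-|v|}>0\Big\},
\]
where $\Pi$ ranges over the vertex sets separating $o$ from infinity. We assume that $1<b<\infty$. For the $d$-ary tree, $b=d$.

Fix lengths $k_1,\dots,k_m\ge1$ and parameters $p_1,\dots,p_m$. From each vertex we draw an oriented edge of type $i$ to each of its descendants $k_i$ generations below. Equal lengths give parallel edges. Edges of type $i$ are open with probability $p_i$, all independently. We write $v\leadsto w$ if an open oriented path leads from $v$ to $w$. The model \emph{percolates} if with positive probability $o\leadsto v$ for infinitely many $v$.

For two types with lengths $(l,k)$ and parameters $(p,q)$, let $q_c(p,l,k)$ be the infimum of the values of $q$ for which the model percolates. Write $q_c(p,k)=q_c(p,1,k)$.

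\begin{theorem}\label{thm:two}
Let $(l,k)\ne(l',k')$ satisfy $l\le l'$, $k\le k'$ and $\gcd(l',k')=1$. Then, for every $x\in(0,1)$,
\[
b^{k'}q_c(xb^{-l'},l',k')<b^{k}q_c(xb^{-l},l,k).
\]
In particular, for $0<p<b^{-1}$ and all $k\ge1$,
\[
q_c(p,k+1)<b^{-1}q_c(p,k),
\]
and $b^kq_c(p,k)$ decreases strictly to $1-bp$.
\end{theorem}

The limit shows that the factor $b^{-1}$ is optimal for each $p$. At $p=0$ there is equality, since $q_c(0,k)=b^{-k}$.

Some arithmetic condition is needed. On the $d$-ary tree with $0<p<d^{-2}$, the explicit formula of~\cite{CGR} for the lengths $1$ and $2$ gives
\[
d\,q_c(p,2,1)=\frac{(1-dp)(1-d^2p)}{1-dp-p(1-d^2p)}<\frac{1-d^2p}{1-p}=d^2q_c(p,2,2).
\]
The next result says that, whatever the other ranges are, the optimal factor is missed by an amount exponentially small in $k$. Set
\[
\kappa_n(s)=\min\Big\{\frac{s+1}{s^3},\ \frac{s^{2-n}}{(s-1)^2}\Big\}.
\]

\begin{theorem}\label{thm:many}
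Assume $b\ge2$. Fix any lengths $k_1,\dots,k_m$ and parameters $p_1,\dots,p_m$, and let $Q(k)$ be the critical parameter of one additional type of length $k$. Then, for $k<k'$,
\[
\big(1-\kappa_{k'}(b)\big)\,b^{k'}Q(k')\le b^kQ(k).
\]
In particular, $Q(k+1)\le\frac45Q(k)$ for all $k\ge1$.
\end{theorem}

Our last result concerns the unoriented graphs $G_k$. Let $\tilde p_c$ be the bond percolation threshold of $\Z^{2d}$.

\begin{theorem}\label{thm:lattice}
There are absolute constants $c_0,C_0>0$ with $c_0C_0<1$ such that, whenever $2\le k\le c_0d$ and $k'>k$,
\[
p_c(k)-\tilde p_c\ge\frac{k+1}{8\,(4d)^{k+1}}
\qquad\text{and}\qquad
p_c(k')-\tilde p_c\le C_0\,\frac kd\,\big(p_c(k)-\tilde p_c\big).
\]
In particular, $p_c(k')<p_c(k)$.
\end{theorem}

We use Russo's formula, the BK inequality and the tree-graph bounds without further reference, see~\cite{G}.

\section{Reduction to a ray}\label{sec:ray}

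Consider the same model on $\Z$, with an edge of type $i$ from $n$ to $n+k_i$ for every $n$. For $s\ge1$, define
\[
u_n=\P(0\leadsto n),\qquad U(s)=\sum_{n\ge0}s^nu_n.
\]
On $\T$, a vertex reaches a given descendant $n$ generations below with probability $u_n$. Let $K=\max_ik_i$. For regular trees, a form of the next lemma is in~\cite{CGR}. The passage to general trees follows Lyons~\cite{L89,L90}.

\begin{lemma}\label{lem:ray}
\begin{itemize}
\item[(a)] The set of $(s,p_1,\dots,p_m)$ for which $U(s)<\infty$ is relatively open, and $U$ is locally bounded on it.
\item[(b)] If $U(b)<\infty$, the model on $\T$ does not percolate.
\item[(c)] If $U(s)=\infty$ for some $s<b$, the model on $\T$ percolates.
\end{itemize}
\end{lemma}

\begin{proof}
If $U(s)<\infty$, there is $n\ge1$ with $\varphi:=\sum_{j=n}^{n+K-1}s^ju_j<1$. This is an open condition, because $\varphi$ is a polynomial. A path from $0$ to $z\ge n+K$ visits $[n,n+K)$, so $u_z\le\sum_{j=n}^{n+K-1}u_ju_{z-j}$. Applying this to partial sums gives $U(s)\le(1-\varphi)^{-1}\sum_{z<n+K}s^z$, which proves (a).

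If $U(b)<\infty$, then by (a) there is $s>b$ with $u_n\le Cs^{-n}$ for all $n$. Let $\Pi$ separate $o$ from infinity. An infinite open path from $o$ visits a vertex $v\in\Pi$ or one of its $K-1$ closest ancestors. This has probability at most $CKs^K\sum_{v\in\Pi}s^{-|v|}$, whose infimum over $\Pi$ is zero. This proves (b).

Under the hypothesis of (c), there are $n\ge1$ and $t<b$ with $t^nu_n>1$. The max-flow min-cut theorem provides a unit flow $\lambda$ from $o$ to infinity with $\lambda(v)\le Ct^{-|v|}$. Call a vertex of generation $jn$ \emph{good} if each of its ancestors in generations $0,n,\dots,(j-1)n$ reaches the next one in this list, and the last reaches the vertex itself. This has probability $u_n^j$. If the ancestral lines of two such vertices agree in generation $in$ but not in generation $(i+1)n$, both are good with probability at most $u_n^{2j-i-1}$. Hence $Z_j=u_n^{-j}\sum_{|v|=jn}\lambda(v)\mathbf 1\{v\text{ good}\}$ has mean one, and
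\[
\E Z_j^2\le\sum_{i\le j}u_n^{-i-1}\sum_{|z|=in}\lambda(z)^2\le Cu_n^{-1}\sum_{i\ge0}(t^nu_n)^{-i}.
\]
So $\P(Z_j>0)$ is bounded away from zero, and the model percolates.
\end{proof}

Let $r_j$ be the probability that the longest open edge out of $0$ has length $j$. Always following the longest open edge gives the first inequality below, and counting paths gives the second:
\begin{equation}\label{eq:greedy}
\sum_{n\ge0}\Big(\sum_js^jr_j\Big)^n\le U(s)\le\sum_{n\ge0}\Big(\sum_is^{k_i}p_i\Big)^n.
\end{equation}
For two types with $p=xb^{-l}$ and $q=yb^{-k}$, we have $\sum_jb^jr_j=x+y-xyb^{-K}$. Lemma~\ref{lem:ray} then gives, for $0\le x<1$, the following bounds, known from~\cite{CGR} for regular trees:
\begin{equation}\label{eq:easy}
1-x\le b^kq_c(xb^{-l},l,k)\le\frac{1-x}{1-xb^{-\max(l,k)}}.
\end{equation}
When $l=k$, the first inequality in~\eqref{eq:greedy} is an equality, hence so is the second one in~\eqref{eq:easy}.

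\section{Optimal comparison of two ranges}\label{sec:two}

In this section we prove Theorem~\ref{thm:two}. The limit of $b^kq_c(p,k)$ follows from~\eqref{eq:easy}. So does the case $l=k$, because then $\max(l',k')>k$. From now on we assume $l\ne k$ and fix $p=xb^{-l}$.

Let $\omega$ be a configuration on $\Z$ with lengths $(l,k)$ and parameters $(p,q)$, and let $\Cl$ be the set of sites reached from $0$. The \emph{parent} of $n\in\Cl\setminus\{0\}$ is the smallest site of $\Cl$ with an open edge to $n$. This turns $\Cl$ into a tree. If the tree path from $0$ to $n$ has $i$ edges of type 1 and $j$ edges of type 2, then $n=il+jk$, and we set
\[
\phi(n)=il'+jk'.
\]

\begin{lemma}\label{lem:chord}
The map $\phi$ is injective on $\Cl$.
\end{lemma}

\begin{proof}
Suppose that $\phi(n_1)=\phi(n_2)$ with $n_1\ne n_2$. Let $\alpha$ and $\beta$ be the tree paths to $n_1$ and $n_2$ from their last common ancestor. For a path $\gamma$, let $c(\gamma)\in\Z^2$ count its edges of each type. Since $l'$ and $k'$ are coprime, $c(\alpha)-c(\beta)=j(k',-l')$ for an integer $j\ne0$. By symmetry we can assume $j\ge1$.

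Consider the pairs of initial segments $\alpha',\beta'$ of $\alpha,\beta$ such that
\[
c(\alpha')-c(\beta')=(r,-t)\quad\text{with }r\ge k\text{ and }t\ge l.
\]
The pair $\alpha,\beta$ is one of them. Choose one with the fewest edges, and note that both segments are non-empty. Removing a final edge of type 2 from $\alpha'$, or a final edge of type 1 from $\beta'$, would preserve the two inequalities. So $\alpha'$ ends with type 1 and $\beta'$ ends with type 2. As neither of these last edges can be removed, $r=k$ and $t=l$. The endpoints of $\alpha'$ and $\beta'$ therefore differ by $kl-lk=0$. This is impossible, since $\alpha$ and $\beta$ share only their first vertex.
\end{proof}

We now build a configuration with lengths $(l',k')$. Go through $\Cl$ in increasing order, and give the two edges out of $\phi(n)$ the states of the two edges out of $n$. Sample all other edges independently. The site $\phi(n)$ is known before the edges out of $n$ are revealed, and by Lemma~\ref{lem:chord} it has not been used before. So the result is a product configuration with parameters $(p,q)$.

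Next we \emph{thin} it, keeping open edges of type 1 with probability $b^{l-l'}$ and those of type 2 with probability $b^{k-k'}$, independently. The parameters become $(xb^{-l'},qb^{k-k'})$. Let $U'$ be the generating function of the thinned model. The image of the tree path from $0$ to $n$ survives the thinning with probability
\begin{equation}\label{eq:thin}
b^{\,n-\phi(n)}.
\end{equation}
This already gives $U'(b)\ge U(b)$. To get a strict inequality between thresholds, we cut $\Cl$ into independent blocks.

Call $n\in\Cl$ a \emph{renewal} if no open edge leads from $\Cl\cap[0,n)$ to a site larger than $n$. This is decided by the edges out of sites smaller than $n$. After a renewal, the tree and the increments of $\phi$ start afresh. Let $R$ be the first positive renewal, with $R=\infty$ if there is none, and let $F=\E[b^R;R<\infty]$.

\begin{lemma}\label{lem:renewal}
At $q=q_c(p,l,k)$ we have $F\ge1$.
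\end{lemma}

\begin{proof}
By~\eqref{eq:easy}, $0<q<1$. By parts (a) and (b) of Lemma~\ref{lem:ray}, $U(b)=\infty$. Given $n\in\Cl$, let $M$ be the largest among $n$ and the endpoints of open edges out of $\Cl\cap[0,n)$. Then $n\le M<n+K$, and $M$ is a renewal if all edges out of $[n,M)$ are closed. Therefore
\[
\big((1-p)(1-q)\big)^Ku_n\le\sum_{j=0}^{K-1}\P(n+j\text{ is a renewal}).
\]
It follows that $\sum_{i\ge0}F^i=\sum_nb^n\P(n\text{ is a renewal})=\infty$.
\end{proof}

On $\{R<\infty\}$, let $\xi$ be the conditional probability, given $\omega$, that after thinning $\phi(R)$ is reached from $0$ using only edges out of $\phi(\Cl\cap[0,R))$. It is a function of the first block. Set
\[
F'(s,q)=\E\big[s^{\phi(R)}\xi;\,R<\infty\big].
\]
By Lemma~\ref{lem:chord}, different blocks use different edges, and different renewals have different images. Hence
\begin{equation}\label{eq:Uprime}
U'(s)\ge\sum_{i\ge0}F'(s,q)^i.
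\end{equation}

By~\eqref{eq:thin}, $\xi\ge b^{R-\phi(R)}$. Consider the event that both edges out of $0$ are open, and that each of the sites $l$ and $k$ has a single open outgoing edge, leading to $l+k$. It has positive probability. On this event $R=l+k$, $\phi(R)=l'+k'$, and two edge-disjoint routes lead to $\phi(R)$. Each survives with probability $\rho=b^{R-\phi(R)}<1$, so $\xi=2\rho-\rho^2>\rho$. Together with Lemma~\ref{lem:renewal}, this gives $F'(b,q_c)>1$, where $q_c=q_c(p,l,k)$.

The function $F'$ is a sum of non-negative polynomials, so it is lower semicontinuous. Thus $F'(s,q)>1$ for some $s<b$ and $q<q_c$. By~\eqref{eq:Uprime} and Lemma~\ref{lem:ray}(c),
\[
q_c(xb^{-l'},l',k')\le qb^{k-k'}<q_cb^{k-k'},
\]
and Theorem~\ref{thm:two} is proved.

\section{Arbitrarily many ranges}\label{sec:many}

The goal here is Theorem~\ref{thm:many}. We first bound the probability of crossing an interval, uniformly in the lengths.

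\begin{lemma}\label{lem:cross}
If $s\ge7/4$ and $U(s)<\infty$, then for all $n\ge2$,
\[
\P\big((-\infty,0]\leadsto[n,\infty)\big)\le\kappa_n(s).
\]
\end{lemma}

\begin{proof}
Since $u_{ij}\ge u_j^i$, finiteness of $U(s)$ forces $u_j\le s^{-j}$. So the probability is at most $\sum_{i,j\ge0}u_{n+i+j}\le s^{2-n}/(s-1)^2$.

For the other bound it suffices to take $n=2$. By~\eqref{eq:greedy}, $\sum_js^jr_j<1$, and so $r:=\sum_jr_j\le1/s$. An open edge jumps over the site $1$ with probability at most $\sum_j(j-1)r_j$. The site $1$ has both an open incoming edge and an open outgoing edge with probability $r^2$. One of these two events must occur, and
\[
\sum_j(j-1)r_j+r^2\le\sum_j\Big(j-1+\frac1s\Big)r_j\le\max_{j\ge1}\Big(j-1+\frac1s\Big)s^{-j}=\frac{s+1}{s^3}.
\]
The maximum is attained at $j=2$ because $s^2\ge s+1$.
\end{proof}

Add two types to the given ones, with lengths $k,k'$ and parameters $q,q'$. If the edge from $a$ to $a+k$ is pivotal for $0\leadsto z$, then $0\leadsto a$ and $a+k\leadsto z$. Conversely, the edge from $a$ to $a+k'$ is pivotal if $0\leadsto a$, $a+k'\leadsto z$, and there is no open path from $(-\infty,a]$ to $[a+k',\infty)$. These three events depend on disjoint sets of edges. Thus, under the hypotheses of Lemma~\ref{lem:cross}, Russo's formula gives
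\begin{equation}\label{eq:russo}
\sum_zs^z\frac{\partial u_z}{\partial q}\le s^kU(s)^2,\qquad
\big(1-\kappa_{k'}(s)\big)s^{k'}U(s)^2\le\sum_zs^z\frac{\partial u_z}{\partial q'}\le s^{k'}U(s)^2.
\end{equation}

We can assume $Q(k')>0$. Take $0<q'<Q(k')$ and $q\geq0$ with $b^kq<(1-\kappa_{k'}(b))b^{k'}q'$. Note that $q<1$, as $Q(k')\le b^{-k'}$. There is $\varepsilon>0$ such that, for all $s<b$ close enough to $b$,
\[
\big(1-\kappa_{k'}(s)\big)s^{k'}q'-s^kq\ge\varepsilon.
\]
For such $s$, let $X(t)$ be the value of $U(s)$ when the two added types have parameters $tq$ and $(1-t)q'$. By Lemma~\ref{lem:ray}(c), $X(0)<\infty$.

By Lemma~\ref{lem:ray}(a) and~\eqref{eq:russo}, the set where $X$ is finite is open in $[0,1]$. On this set $X$ is locally Lipschitz and $X'\le-\varepsilon X^2$ almost everywhere. If $X$ is finite on $[0,t)$, Fatou's lemma gives $X(t)\le X(0)$. So $X$ is finite on $[0,1]$, and integration gives $X(1)\le1/\varepsilon$.

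Letting $s\uparrow b$, we find that $U(b)<\infty$ when the added parameters are $q$ and $0$. Hence $q\le Q(k)$, which proves the inequality in Theorem~\ref{thm:many}. The last assertion follows from $b(1-\kappa_{k+1}(b))\ge b-(b+1)/b^2\ge5/4$.

\section{Comparison of ranges on the lattice}\label{sec:lattice}

We now prove Theorem~\ref{thm:lattice}. Throughout, $\Omega=4d$ is the degree of $G_k$, and $C$ denotes absolute constants. The constant $c_0$ is chosen last. Since $2\le k\le c_0d$, taking it small also makes $d$ large.

The map $\pi(x,y)=x+ky$ from $\Z^d\times\Z^d$ to $\Z^d$ sends the unit vectors bijectively to the steps of $G_k$. So each walk in $G_k$ lifts to $\Z^{2d}$, uniquely once the starting point is fixed. We call a closed walk \emph{winding} if its lift is not closed. If $(S_n)$ is simple random walk on $\Z^{2d}$, the probability that $n$ uniform steps in $G_k$ form a winding closed walk is
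\[
\sigma_n(k)=\sum_{y\in\Z^d\setminus\{0\}}\P\big(S_n=(-ky,y)\big).
\]
For an absolute integer $A\ge4$ to be fixed below, set
\begin{equation}\label{eq:Sigma}
L=k+1,\qquad N=AL,\qquad \Sigma=\sum_{n\le N}\sigma_n(k)\ \ge\ \sigma_L(k)=2dL\,\Omega^{-L}.
\end{equation}

Let $\tau(x)$ be the probability that $0$ is connected to $x$ in $G_k$, and let $\chi=\chi_k(p)=\sum_x\tau(x)$. Write $\tilde\tau$ and $\tilde\chi$ for the same quantities on $\Z^{2d}$. These susceptibilities are finite below the respective thresholds and diverge there~\cite{AB,AN}. The theorem rests on two statements.

\begin{lemma}\label{lem:mf}
For $d$ large, all $k\ge2$ and all $p<p_c(k)$,
\[
(1-C/d)\,\Omega\,(p_c(k)-p)\le\frac1{\chi_k(p)}\le\Omega\,(p_c(k)-p).
\]
\end{lemma}

\begin{proposition}\label{prop:main}
If $c_0$ is small enough, $2\le k\le c_0d$, $k'>k$ and $\Omega^{-1}\le p<\tilde p_c$, then
\begin{equation}\label{eq:lower}
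\frac1{\chi_k(p)}-\frac1{\tilde\chi(p)}\ge\frac\Sigma4
\end{equation}
and
\begin{equation}\label{eq:upper}
\frac1{\chi_{k'}(p)}-\frac1{\tilde\chi(p)}\le C\,\frac kd\,\Sigma.
\end{equation}
\end{proposition}

Recall that $\Omega^{-1}<\tilde p_c\le p_c(k)$ for every $k$~\cite{BS}. Letting $p\uparrow\tilde p_c$ in the two statements, we obtain
\[
\Omega\,(p_c(k)-\tilde p_c)\ge\frac\Sigma4,\qquad \Omega\,(p_c(k')-\tilde p_c)\le C\,\frac kd\,\Sigma.
\]
With~\eqref{eq:Sigma}, and after decreasing $c_0$ if necessary, this is Theorem~\ref{thm:lattice}. The rest of the section proves the lemma and the proposition.

\subsection{Estimates that are uniform in the range}\label{ss:uniform}

In \S\ref{ss:uniform} and \S\ref{ss:lift}, $k\ge2$ is arbitrary. Let $D$ be the step distribution of simple random walk on $G_k$, so that
\[
\hat D(\theta)=\frac1{2d}\sum_{i=1}^d(\cos\theta_i+\cos k\theta_i).
\]
Integrals below are with respect to the uniform probability measure on $[-\pi,\pi]^d$. Put $\mu_m=\int|\hat D|^m$, which bounds $D^{*m}(x)$ for every $x$.

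Since $1-|\hat D|\ge\frac1{2d}\sum_i(1-|\cos\theta_i|)$, we have $\mu_m\le\psi(m/d)^d$, where $\psi(t)=\int e^{-t(1-|\cos\theta_1|)/2}$. The function $\psi$ is strictly decreasing, with $\psi(0)=1$, $\psi'(0)<0$ and $\psi(t)=O(t^{-1/2})$. So there is an absolute $\nu\in(0,1)$ such that
\begin{equation}\label{eq:mu}
\mu_m\le(1+m/d)^{-\nu d}\qquad\text{for all }m\ge0.
\end{equation}
The right-hand side decreases with $d$. Hence $\int(1-|\hat D|)^{-8}=\sum_m\binom{m+7}7\mu_m\le C$ for $d$ large. Also, $\hat D$ is an average of $d$ independent, bounded, centred variables, so $\mu_4\le Cd^{-2}$ and $\mu_8\le Cd^{-4}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:int}
\int\frac{|\hat D|^m}{(1-|\hat D|)^4}\le C\mu_{2m}^{1/2},\quad\text{which is at most $C/d$ for $m=2$ and $C/d^2$ for $m=4$.}
\end{equation}
At most four ordered pairs of steps add up to a given $x\ne0$. So $D^{*2}(x)\le4\Omega^{-2}$ for $x\ne0$, and $D^{*3}\le5\Omega^{-2}$ everywhere. Using~\eqref{eq:int} for the terms $m\ge4$, we get
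\begin{equation}\label{eq:offdiag}
\sum_{m\ge2}\max_{x\ne0}D^{*m}(x)\le C/d^2.
\end{equation}

We need two results of the lace expansion of Hara and Slade~\cite{HS}, in the following forms. Here $\delta$ is the indicator of the origin.

\begin{itemize}
\item[(I)] \cite[Theorem~1.1]{HHS} For $d$ large, uniformly in $p<\tilde p_c$, the Fourier transform of $\tilde\tau$ equals $(1+O(1/d))/(\tilde\chi^{-1}+p\Omega(1-\hat D_0))$, where $D_0$ is the step distribution of $(S_n)$.
\item[(II)] \cite[Theorem~1.3]{BCHSS} There is an absolute $\beta_0>0$ with the following property. Consider a graph on $(\Z/r\Z)^d$, invariant under translations and under $x\mapsto-x$, and let $V=r^d$. Suppose that for some $\beta\le\beta_0$ its step distribution satisfies $\max D\le\beta$ and $V^{-1}\sum_{\theta\ne0}\hat D^2/(1-\hat D)^3\le\beta$, the sum being over the dual torus. Then its two-point function and susceptibility satisfy $\tau^{*3}\le\delta+13\beta+10\chi^3/V$ whenever $\chi^3\le\beta_0V$.
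\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:mf}]
Apply (II) to $G_k$ modulo $r$. Since $1-\hat D(\theta)\ge|\theta|^2/(\pi^2d)$ and $d>6$, the sum in (II) converges to the corresponding integral as $r\to\infty$. By~\eqref{eq:int}, we can take $\beta=C/d$ for large $r$. The susceptibility of the quotient is at most $\chi_k(p)<\infty$, by the lifting described in \S\ref{ss:lift}. Letting $r\to\infty$, Fatou's lemma gives $\tau^{*3}\le\delta+C/d$ on $G_k$ for all $p<p_c(k)$. It remains to integrate, from $p$ to $p_c(k)$, the inequalities of Aizenman and Newman (\cite{AN}, see also~\cite[Chapter~4]{HH17}):
\[
\Omega\Big(1-\max_{x\sim0}\tau^{*3}(x)\Big)\le-\frac{d}{dp}\,\frac1{\chi}\le\Omega.\qedhere
\]
\end{proof}

From now on, $\Omega^{-1}\le p<\tilde p_c$. Lemma~\ref{lem:mf} at $p=0$ shows that
\begin{equation}\label{eq:pO}
1\le p\Omega\le1+C/d.
\end{equation}
Define two symmetric functions on $\Z^d$ by
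\[
g(x)=\sum_{v\in\pi^{-1}(x)}\tilde\tau(v),\qquad f=4p\Omega\,D*g^{*4}.
\]
The transform $\hat g(\theta)$ is that of $\tilde\tau$ at $(\theta,k\theta)$, so (I) gives $|\hat g|\le2/(1-\hat D)$. By the BK inequality, $0\le g-\delta\le p\Omega D*g$, and therefore
\begin{equation}\label{eq:g4}
g^{*4}-\delta=(g-\delta)*(\delta+g+g^{*2}+g^{*3})\le f.
\end{equation}
Substituting~\eqref{eq:g4} repeatedly in the definition of $f$ gives
\[
f\le C(D+D^{*2}*g^{*4}),\qquad f\le C(D+D^{*2}+D^{*3}+D^{*4}*g^{*4}).
\]
By~\eqref{eq:int} and~\eqref{eq:offdiag}, we conclude that
\begin{equation}\label{eq:f}
f\le C/d\ \text{ everywhere},\qquad f(x)\le C/d^2\ \text{ if $x\ne0$ and $x\not\sim0$}.
\end{equation}

\subsection{Lifting the cluster}\label{ss:lift}

Replace each edge of $G_k$ and of $\Z^{2d}$ by two opposite oriented edges, open independently with probability $p$. An exploration from one vertex needs to test each edge in at most one direction. So the set reached from that vertex has the law of the usual cluster, and $\tau,\tilde\tau,\chi,\tilde\chi$ are unchanged.

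Let $\omega$ be such a configuration on $G_k$. Explore the set $\Cl$ reached from $0$ breadth first, revealing at each step all edges out of the current vertex. Make the current vertex the parent of the newly found ones. This gives a spanning tree $T$ of $\Cl$. Lift it to a tree $\tilde T$ rooted at $0\in\Z^{2d}$, and let $\tilde x$ be the unique vertex of $\tilde T$ above $x\in\Cl$.

Give the edges out of $\tilde x$ the states of the edges out of $x$, and sample all other edges of $\Z^{2d}$ independently. As in \S\ref{sec:two}, the result is a product configuration. Its cluster $\tilde\Cl$ contains $\tilde T$. Thus $\tau\le g$, and
\begin{equation}\label{eq:diff}
\tilde\chi-\chi=\E|\tilde\Cl\setminus\tilde T|.
\end{equation}
Let $Y$ be the set of vertices outside $\tilde T$ that are endpoints of open edges out of $\tilde T$. It is determined by $\omega$, and $\pi(Y)\subseteq\Cl$. For $y\in Y$, let $\Cl_y$ be the set reached from $y$ by open paths avoiding $\tilde T$. These paths use only the independently sampled edges, and
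\begin{equation}\label{eq:union}
\tilde\Cl\setminus\tilde T=\bigcup_{y\in Y}\Cl_y.
\end{equation}

\subsection{The upper bound}

We prove~\eqref{eq:upper}. The objects of \S\ref{ss:uniform} and \S\ref{ss:lift} now refer to $G_{k'}$, while $L,N,\Sigma$ are still given by~\eqref{eq:Sigma}. By~\eqref{eq:diff} and~\eqref{eq:union}, $\tilde\chi-\chi\le\tilde\chi\,\E|Y|$. So we must show that $\E|Y|\le C\frac kd\Sigma\chi$.

Each point of $Y$ comes from an open edge $(x,y)$ with $x\in\Cl$, whose lift at $\tilde x$ does not end at $\tilde y$. This edge is not in $T$. Let $w$ be the last common ancestor of $x$ and $y$ in $T$, and let $\alpha,\beta$ be the tree paths from $w$ to $x$ and to $y$. The tree path from $0$ to $w$, the paths $\alpha$ and $\beta$, and the edge $(x,y)$ are open and edge-disjoint. Moreover $\alpha$, followed by $(x,y)$ and the reversal of $\beta$, is a winding closed walk.

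If its length $n$ is at most $2d^2$, we sum over such walks with one marked step. Otherwise $\alpha$ or $\beta$ has at least $M=d^2$ edges, and we sum over the first $M$ of them. By the BK inequality,
\begin{equation}\label{eq:EY}
\frac{\E|Y|}\chi\le\sum_{n\le2d^2}n(p\Omega)^n\sigma_n(k')+2(p\Omega)^{M+1}\big(D^{*(M+1)}*g*g\big)(0).
\end{equation}
By~\eqref{eq:mu}, \eqref{eq:int} and~\eqref{eq:pO}, the last term is at most $Ce^{Cd}(1+2d)^{-\nu d/2}$. This is less than $\Omega^{-L}$ if $c_0$ is small. We split the sum at $N$.

\medskip\noindent\emph{Terms with $N<n\le2d^2$.}
For some $i$ and some choice of sign, a winding closed walk in $G_{k'}$ has at least $k'\ge L$ steps equal to $\pm e_i$ and a step equal to $\mp k'e_i$. Once $L$ of the former and one of the latter are chosen, the sum of the other steps is prescribed. Thus
\[
\sigma_n(k')\le2d\,n\binom nL\Omega^{-L-1}\mu_{n-L-1}.
\]
As $n-L-1\ge n/2$, \eqref{eq:mu} gives $\mu_{n-L-1}\le(1+n/d)^{-\nu d/2}$. By concavity, $\log(1+n/d)\ge\frac n{2d^2}\log(1+2d)$. So, for $d$ large,
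\[
(p\Omega)^n\le e^{Cn/d}\le(1+n/d)^{\nu d/4}.
\]
Put $B=24/\nu$ and $t=n/L$, and fix $A=\lceil2eB^6\rceil$. For small $c_0$ we have $d\ge BL$. Since $(1+n/d)^d$ increases with $d$,
\[
(p\Omega)^n\mu_{n-L-1}\le(1+n/d)^{-\nu d/4}\le(1+t/B)^{-6L}\le(B/t)^{6L}.
\]
Using $\binom nL\le(et)^L$ and $t\ge A$, we obtain
\[
n(p\Omega)^n\sigma_n(k')\le\Omega^{-L}L^2t^2\big(eB^6t^{-5}\big)^L\le\Omega^{-L}L^22^{-L}t^{-2}.
\]
These terms add up to at most $\Omega^{-L}L^32^{-L}\le C\Omega^{-L}$.

\medskip\noindent\emph{Terms with $n\le N$.}
For small $c_0$ we have $N\le d$, so $(p\Omega)^n\le C$. Let $e$ be a unit vector of $\Z^{2d}$. A walk from $0$ to $v$ has at least $v\cdot e$ steps equal to $e$, and so
\[
(v\cdot e)\,\P(S_n=v)\le\frac n\Omega\,\P(S_{n-1}=v-e).
\]
For $y\ne0$, we can pass from $(-k'y,y)$ to $(-ky,y)$ by $j=(k'-k)\|y\|_1\ge1$ unit moves, each reducing a coordinate of modulus at least $L$. Hence, for $j\le n\le N$,
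\[
\P\big(S_n=(-k'y,y)\big)\le(A/\Omega)^j\,\P\big(S_{n-j}=(-ky,y)\big),
\]
and the left-hand side vanishes for $n<j$. Since $A\le\Omega$, summing over $n$ and $y$ gives $\sum_{n\le N}\sigma_n(k')\le A\Sigma/\Omega$. So these terms contribute at most $CNA\Sigma/\Omega\le C\frac kd\Sigma$.

\medskip
Finally, $\Omega^{-L}\le\Sigma/d$ by~\eqref{eq:Sigma}. The right-hand side of~\eqref{eq:EY} is therefore at most $C\frac kd\Sigma$, and~\eqref{eq:upper} is proved.

\subsection{The lower bound}

We return to $G_k$ and prove~\eqref{eq:lower}. A closed walk $(x_i)_{i\in\Z/n\Z}$ has a \emph{chord} if $x_i\sim x_j$ for some $i,j$ with $j-i\notin\{-1,0,1\}$. A winding closed walk with no chord is self-avoiding. Indeed, if $x_i=x_j$ with $i\ne j$, then $x_i\sim x_{j\pm1}$ forces $j-i\equiv2\equiv-2$. The walk would then consist of two backtracks, and would not wind.

Let $\mathcal G$ be the set of oriented, winding, chordless cycles $\gamma$ of length $|\gamma|\le N$, with no distinguished starting point. Let $\mathcal G_0\subset\mathcal G$ contain one cycle from each translation class.

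\begin{lemma}\label{lem:cycles}
If $c_0$ is small, then
\[
\Theta:=\sum_{\gamma\in\mathcal G_0}|\gamma|\,p^{|\gamma|}\ge\frac\Sigma2,
\qquad\text{and}\qquad
\sum_{a,a'\in\gamma}f(a-a')\le\eta:=\frac1{14}\quad\text{for all }\gamma\in\mathcal G.
\]
\end{lemma}

\begin{proof}
A chord splits a winding closed walk into two closed walks, at least one of which winds. So, up to a cyclic shift of its steps, a winding closed walk of length $n$ with a chord arises from one of length $n-m+1$, by replacing the first step with a walk of $m\ge2$ steps having the same endpoints. By~\eqref{eq:offdiag}, walks with a chord contribute to $\Sigma$ at most
\[
\sum_{n\le N}n\sum_{m=2}^{n-2}\sigma_{n-m+1}(k)\,\Omega\max_{x\ne0}D^{*m}(x)\le\frac{CN}d\,\Sigma\le\frac\Sigma2.
\]
The other walks correspond bijectively to the cycles of $\mathcal G$ through $0$. Since $\Theta=\sum_{\gamma\in\mathcal G,\,\gamma\ni0}p^{|\gamma|}$ and $p\ge\Omega^{-1}$, the first claim follows.

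In a chordless cycle, at most $3N$ ordered pairs of vertices are equal or adjacent. By~\eqref{eq:f}, the sum in the second claim is at most $CN/d+CN^2/d^2$.
\end{proof}

Let $\Gamma$ be the set of cycles of $\mathcal G$ that are open in $\omega$ and contained in $\Cl$. Let $\Gamma'$ consist of those sharing no vertex with another member of $\Gamma$. Put $h=g*g-\delta$ and
\[
W=\sum_{\gamma\in\Gamma}\sum_{a\in\gamma}\sum_{z\in\Cl}h(z-a).
\]

\begin{lemma}\label{lem:gain}
We have $\tilde\chi-\chi\ge\tilde\chi\,\big(\E|\Gamma'|-2\,\E W\big)$.
\end{lemma}

\begin{proof}
Each $\gamma\in\Gamma$ contains a point of $\pi(Y)$. Otherwise, for every edge $(x,y)$ of $\gamma$, the lift at $\tilde x$ would end at $\tilde y$, and $\gamma$ would not wind. Choose one point of $Y$ above each $\gamma\in\Gamma'$, and let $Y'$ be the set of chosen points. Then $|Y'|=|\Gamma'|$, and $\pi$ maps $Y'$ injectively into $\Cl$.

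Condition on $\omega$, and compare with a fully independent configuration on $\Z^{2d}$. If $y$ reaches $v$ there, but not while avoiding $\tilde T$, then $y\leadsto z$ and $z\leadsto v$ occur disjointly for some $z\in\tilde T$. If both $y$ and $y'$ reach $v$, then $y\leadsto z$, $y'\leadsto z$ and $z\leadsto v$ occur disjointly for some $z$. Hence
\[
\E\big[|\Cl_y|\,\big|\,\omega\big]\ge\tilde\chi\Big(1-\sum_{z\in\tilde T}\tilde\tau(z-y)\Big),\qquad
\E\big[|\Cl_y\cap\Cl_{y'}|\,\big|\,\omega\big]\le\tilde\chi\,\tilde\tau^{*2}(y'-y).
\]
For $v\ne0$ we have $\tilde\tau(v)\le\tilde\tau^{*2}(v)\le h(\pi v)$. This holds also when $\pi v=0$, because $\tilde\tau^{*2}(0)\ge1$. So $\sum_{z\in\tilde T}\tilde\tau(z-y)$ and $\sum_{y'\in Y'\setminus\{y\}}\tilde\tau^{*2}(y'-y)$ are both at most $\sum_{z\in\Cl}h(z-\pi y)$. The lemma follows from~\eqref{eq:diff}, \eqref{eq:union} and the Bonferroni inequality applied to $(\Cl_y)_{y\in Y'}$.
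\end{proof}

\begin{lemma}\label{lem:moments}
We have
\[
\E|\Gamma|\ge(1-\eta)\chi\Theta,\qquad \E|\Gamma\setminus\Gamma'|\le2\eta\chi\Theta,\qquad \E W\le2\eta\chi\Theta.
\]
\end{lemma}

With these two lemmas, $\tilde\chi-\chi\ge(1-7\eta)\Theta\chi\tilde\chi\ge\frac14\Sigma\chi\tilde\chi$, which is~\eqref{eq:lower}. Thus the following proof completes that of Theorem~\ref{thm:lattice}.

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
In each case we bound the contribution of one cycle $\gamma$, then sum over its translates, and finally over $\mathcal G_0$. The letters $a,a',a''$ range over the vertices of $\gamma$. By $\tau\le g$ and~\eqref{eq:g4}, each of the functions
\[
\tau*\tau-\delta,\qquad p\Omega D*\tau,\qquad(\tau-\delta)*\tau,\qquad\tau*h,\qquad\tau*\tau*h
\]
is bounded by $f$, so Lemma~\ref{lem:cycles} applies to it.

The event that $0$ reaches some vertex of $\gamma$ does not depend on the edges of $\gamma$. By the Bonferroni and tree-graph inequalities,
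\[
\P(\gamma\in\Gamma)\ge p^{|\gamma|}\Big[\sum_a\tau(a)-\sum_{a\ne a'}\sum_w\tau(w)\tau(a-w)\tau(a'-w)\Big].
\]
Summing over translates gives at least $\chi p^{|\gamma|}(|\gamma|-\eta)$. This proves the first bound.

Suppose that $\gamma\in\Gamma\setminus\Gamma'$. Another cycle of $\Gamma$ meets $\gamma$ and has an oriented edge outside it. So it contains an open path $\beta$, with at least one edge, from some $a$ to some $a'$ (possibly equal), using no edge of $\gamma$ and with no interior vertex on $\gamma$. Follow an open path from $0$ up to its first vertex $w$ on $\gamma\cup\beta$. According to whether $w\in\gamma$ or not, the BK inequality gives
\[
\P(\gamma\in\Gamma\setminus\Gamma')\le p^{|\gamma|}\sum_{a,a'}\Big[\sum_{w\in\gamma}\tau(w)\,(p\Omega D*\tau)(a'-a)+\sum_{w\ne a}\tau(w)\tau(w-a)\tau(a'-w)\Big].
\]
Summing over translates gives at most $\chi p^{|\gamma|}(|\gamma|\eta+\eta)$. This proves the second bound.

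Finally, suppose that $\gamma\in\Gamma$ and $z\in\Cl$, and take a self-avoiding open path from $0$ to $z$. If it meets $\gamma$, let $a'$ and $a''$ be its first and last vertices there. If it does not, then an open path branches off it at some vertex $w$ and first meets $\gamma$ at some $a'$. Hence
\[
\P(\gamma\in\Gamma,\,z\in\Cl)\le p^{|\gamma|}\Big[\sum_{a',a''}\tau(a')\tau(z-a'')+\sum_{a'}\sum_w\tau(w)\tau(a'-w)\tau(z-w)\Big].
\]
Multiply by $h(z-a)$ and sum over $z$, over $a$ and over translates. The result is
\[
\chi p^{|\gamma|}\Big[|\gamma|\sum_{a,a''}(\tau*h)(a-a'')+\sum_{a,a'}(\tau*\tau*h)(a-a')\Big]\le\chi p^{|\gamma|}(|\gamma|\eta+\eta),
\]
which proves the third bound.
\end{proof}

\end{document}
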